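\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Aff}{\operatorname{Aff}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\title[Phase diagrams of lattice spin systems]{On the possible phase diagrams of lattice spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bundles of KMS states of quantum spin systems with a bounded interaction of finite range. Existence at all temperatures and uniqueness at high temperatures are the only restrictions, and every proper simplex bundle which obeys them comes from a nearest neighbour Ising model on $\Z^2$ with couplings and fields in $\{-J,0,J\}$. For translation invariant spin chains with long range interaction, uniqueness is only forced at infinite temperature.
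\end{abstract}

\maketitle

\section{Introduction}

Bratteli, Elliott and Herman proved in \cite{BEH} that every closed set of real numbers is the set of inverse temperatures of some flow on a simple unital $C^*$-algebra, and Bratteli, Elliott and Kishimoto showed in \cite{BEK1}, \cite{BEK2} that the simplices of KMS states, viewed as a bundle over the real line, can also be prescribed. This left open whether such behaviour can occur in quantum statistical mechanics, where the algebra is a UHF algebra and the flow comes from an interaction between spins on a lattice. The first of these two requirements is now well understood. Building on \cite{Ki2} and \cite{MS}, Thomsen realized in \cite{Th2} all compact sets containing zero on a single simple AF algebra, and he asked if a UHF algebra would do. He answered this in \cite{Th3}, and with Elliott he showed in \cite{ET} that any proper simplex bundle with one point over zero occurs on any UHF algebra. Other algebras are treated in \cite{EST}, \cite{ES} and \cite{N}. These flows are dual actions, moved to the given algebra by a classification theorem, and they do not come with an interaction. The approximately inner flows of Kishimoto, \cite{Ki1}, and Thomsen, \cite{Th1}, are closer to the models, and in \cite{Th1} the simplices at different temperatures are all different. But they are built from matrix subalgebras and Bratteli diagrams, without control of the range or the strength of an interaction and without translation invariance. For lattice models it is known that uniqueness of the Gibbs measure need not be monotone in the temperature, see e.g.\ \cite{H} and \cite{Pe}. In ergodic theory Kucherenko and Quas, \cite{KQ}, have prescribed the pressure and the number of ergodic equilibrium states of a continuous potential on a full shift. Their equilibrium states live on proper subshifts, and so they are not KMS states of a spin chain.

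The present paper deals with the second requirement. A bounded interaction of finite range has KMS states at all temperatures, \cite{PS}, and only one when the temperature is high, \cite{BR}, \cite{FU}. We show that nothing more can be said: Every proper simplex bundle with these two properties is the KMS bundle of a two-dimensional Ising model with nearest neighbour couplings and fields that take only three values. The couplings vary from site to site, and one may suspect that translation invariance would restore some order. Our second result shows that by itself it does not. Every proper simplex bundle with non-empty fibres and one point over zero is the KMS bundle of a translation invariant spin chain, all of whose KMS states are translation invariant.

Both proofs start by writing the bundle as a projective limit of finite dimensional simplices, with connecting maps that depend on the temperature. No classification theory is used. In the plane we realize the connecting maps by circuits made of large ferromagnetic blocks. The simulation of logical gates and crossings by planar Ising models is familiar from complexity theory, cf.\ \cite{Ba} and \cite{DC}. What we add is a way to produce an arbitrary dependence on the temperature with couplings of a fixed size, and to join infinitely many circuits without distorting the simplices. For the chain we add up interactions of Kac type, \cite{LP}, on a rapidly increasing sequence of scales. That weak perturbations of long range can create phases is an idea of Israel, \cite{I}, and a cascade of scales was used for this purpose by Bramson and Kalikow, \cite{BK}. Here the difficulty is to keep many phases in exact balance at all temperatures simultaneously, and to avoid all others.

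\section{Statement of results}\label{results}

We use the terminology of \cite{ET}. A \emph{proper simplex bundle} $(S,\pi)$ consists of a second countable locally compact Hausdorff space $S$ and a proper continuous map $\pi: S \to \R$, such that each fibre $S_\beta = \pi^{-1}(\beta)$ is a, possibly empty, Choquet simplex, and such that the space $\mathcal A(S)$ of continuous fibrewise affine real functions separates the points of $S$. An isomorphism is a fibrewise affine homeomorphism over $\R$. We say that the bundle is \emph{trivial over} a set $X \subseteq \R$ when $S_\beta$ is a single point for all $\beta \in X$. The \emph{KMS bundle} of a flow on a unital separable $C^*$-algebra is the set of pairs $(\beta,\omega)$, where $\omega$ is a $\beta$-KMS state, with the topology it gets from $\R$ and the weak* topology. It is a proper simplex bundle; see Section 2 in \cite{ET}.

An interaction $\Phi$ on $\bigotimes_{\Z^d} M_N(\mathbb C)$ assigns to each finite set $X \subseteq \Z^d$ a self-adjoint element $\Phi_X \in \bigotimes_X M_N(\mathbb C)$. It is \emph{bounded and of finite range} when $\sup_X \|\Phi_X\| < \infty$ and $\Phi_X = 0$ for all $X$ of sufficiently large diameter. It then generates a flow, \cite{BR}. By an \emph{Ising model} we mean the interaction on $\bigotimes_{\Z^2} M_2(\mathbb C)$ with the formal Hamiltonian
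\begin{equation}\label{ising}
H = - \sum_{\{x,y\} :\, |x-y| = 1} J_{xy}\sigma_x\sigma_y - \sum_x h_x \sigma_x \ ,
\end{equation}
where $\sigma_x$ is the matrix $\operatorname{diag}(1,-1)$ at the site $x$.

\begin{thm}\label{A} The following are equivalent for a proper simplex bundle $(S,\pi)$.
\begin{enumerate}
\item[a)] $(S,\pi)$ is isomorphic to the KMS bundle of a bounded interaction of finite range on $\bigotimes_{\Z^d} M_N(\mathbb C)$ for some $d$ and $N$.
\item[b)] $\pi$ is surjective and $(S,\pi)$ is trivial over a neighbourhood of $0$.
\item[c)] $(S,\pi)$ is isomorphic to the KMS bundle of an Ising model \eqref{ising} on $\Z^2$ in which all $J_{xy}$ and $h_x$ belong to $\{-J,0,J\}$ for some $J > 0$.
\end{enumerate}
\end{thm}

The KMS states of \eqref{ising} are its Gibbs measures, so the theorem is also one about classical spin systems. The dimension in c) cannot be lowered, because for $d=1$ a bounded interaction of finite range has a unique KMS state at every temperature, \cite{Ar}.

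For the second theorem set $\Omega = \{\pm 1\}^\Z$, let $T$ be the shift, and let $\sigma^x$ be the configuration $\sigma$ with the spin at $x$ reversed. For a continuous function $f : \Omega \to \R$ set
$$
\osc_x f = \sup_\sigma |f(\sigma^x) - f(\sigma)| \ , \qquad \var f = \sum_{x \in \Z} \osc_x f \ .
$$
Let $\mathcal B$ be the Banach space of those $f$ for which $\|f\|_{\mathcal B} = \sup |f| + \var f$ is finite. For $f \in \mathcal B$ the formal Hamiltonian $H = \sum_{x} f \circ T^x$ generates an approximately inner flow $\alpha^f$ on the CAR algebra $\bigotimes_\Z M_2(\mathbb C)$ which commutes with the translations; see Section \ref{prep}.

\begin{thm}\label{B} The following are equivalent for a proper simplex bundle $(S,\pi)$.
\begin{enumerate}
\item[a)] $(S,\pi)$ is isomorphic to the KMS bundle of $\alpha^f$ for some $f \in \mathcal B$.
\item[b)] $\pi$ is surjective and $S_0$ is a single point.
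\item[c)] For a dense set of $f \in \mathcal B$ the KMS bundle of $\alpha^f$ is isomorphic to $(S,\pi)$ and all KMS states of $\alpha^f$ are translation invariant.
\end{enumerate}
\end{thm}

The theorems tell in particular at which temperatures phases can coexist.

\begin{cor}\label{C} Let $X \subseteq \R$.
\begin{itemize}
\item There is a bounded interaction of finite range which has more than one $\beta$-KMS state exactly when $\beta \in X$ if and only if $X$ is an $F_\sigma$ set and $0 \notin \overline{X}$. It can then be taken to be an Ising model as in Theorem \ref{A}.
\item There is an $f \in \mathcal B$ such that $\alpha^f$ has more than one $\beta$-KMS state exactly when $\beta \in X$ if and only if $X$ is an $F_\sigma$ set and $0 \notin X$.
\end{itemize}
In both cases it can be arranged that for every $\beta \in X$ the $\beta$-KMS states form a copy of a given metrizable Choquet simplex with more than one point.
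\end{cor}

Thus there is an Ising model on $\Z^2$ whose Gibbs measures form the Poulsen simplex when $\beta > 1$ is rational, and which has a unique Gibbs measure for all other $\beta$.

\begin{cor}\label{D} Let $(S,\pi)$ be as in b) of Theorem \ref{B}. There is a continuous potential $\phi$ on the full two-shift such that the equilibrium states of $\beta\phi$, $\beta \in \R$, all have full support and form a bundle isomorphic to $(S,\pi)$.
\end{cor}

In \cite{KQ} it is the number of ergodic equilibrium states which is prescribed, as an upper semi-continuous function on a half-line. On the other hand, the pressure is also prescribed in \cite{KQ}, and we do not do that.

The Ising models in Theorem \ref{A} are not translation invariant. The interactions in Theorem \ref{B} have long range, and we do not claim that they are absolutely summable. In general they cannot satisfy $\sum_{X \ni 0} |X| \|\Phi_X\| < \infty$, since Dobrushin's theorem, \cite{G}, would then give uniqueness for small $\beta$. We have not been able to settle the following.

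\begin{q} Which of the bundles in Theorem \ref{A} come from an interaction that is both translation invariant and of finite range?
\end{q}

\section{Preparatory lemmas}\label{prep}

Let $\mathbb L$ be a countable set and $\Omega = \{\pm 1\}^{\mathbb L}$. The algebra $\bigotimes_{\mathbb L} M_2(\mathbb C)$ is the crossed product of $C(\Omega)$ by the free action of $\bigoplus_{\mathbb L} \Z/2$, and we let $u_x$ be the unitary which reverses the spin at $x$. Let $H = \sum_k H_k$ be a formal sum of real continuous functions on $\Omega$ such that
$$
D_x(\sigma) = \sum_k \left(H_k(\sigma^x) - H_k(\sigma)\right)
$$
converges absolutely and uniformly for each $x$. This covers the Hamiltonians of both theorems. The difference $H(\sigma') - H(\sigma)$ then makes sense when $\sigma$ and $\sigma'$ differ at finitely many sites. The inner flows given by the partial sums of $H$ converge to a flow $\alpha$ which fixes $C(\Omega)$ and satisfies $\alpha_t(u_x) = u_x e^{itD_x}$. A probability measure $\mu$ on $\Omega$ is a \emph{$\beta$-Gibbs measure} when
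\begin{equation}\label{gibbs}
\int g(\sigma^x) \ \mathrm d\mu(\sigma) = \int g e^{-\beta D_x} \ \mathrm d\mu
\end{equation}
for all $g \in C(\Omega)$ and $x \in \mathbb L$. Equivalently, given the spins outside a finite set, the conditional law of those inside is proportional to $e^{-\beta H}$. Let $\mathcal G_\beta$ be the set of these measures. Because the action is free, Proposition II.5.4 in \cite{Re} shows that restriction to $C(\Omega)$ is a bijection from the $\beta$-KMS states onto $\mathcal G_\beta$. We can therefore identify the KMS bundle with the \emph{Gibbs bundle} $\{(\beta,\mu) : \mu \in \mathcal G_\beta\}$. Its fibres are non-empty by \cite{PS}, and $\mathcal G_0$ consists of the uniform measure.

For a finite set $V$ let $\Delta(V)$ be the simplex of probability vectors on $V$ with the $\ell^1$-metric. A \emph{projective system} $M$ is a sequence of finite sets $V_n$ together with stochastic matrices $M_n(\beta) : \Delta(V_{n+1}) \to \Delta(V_n)$ that depend continuously on $\beta \in \R$. Note that these maps are contractions. Set $M_{n,m} = M_nM_{n+1}\cdots M_{m-1}$ and
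$$
S(M) = \Big\{ (\beta,(p_n)) \in \R \times \prod_n \Delta(V_n) : \ p_n = M_n(\beta)p_{n+1} \ \forall n \Big\} \ .
$$
Passing to a subsequence of the $V_n$, and composing the matrices accordingly, does not change $S(M)$ as a bundle over $\R$.

\begin{lemma}\label{projective} Let $(S,\pi)$ be a proper simplex bundle with $\pi$ surjective. There is a projective system $M$ such that $S \simeq S(M)$, $|V_1| = 1$, and $|V_n| \in \{2,4,8,\dots\}$ for $n \geq 2$.
\end{lemma}

\begin{proof} We claim first that for a finite set $\mathcal E \subseteq \mathcal A(S)$, $n \in \mathbb N$ and $\delta > 0$ there are a finite set $V$, a continuous fibrewise affine map $\varphi : S \to \Delta(V)$ and probability measures $\lambda_v^\beta$, $v \in V$, on $S$, depending continuously on $\beta \in \R$, with the following properties when $|\beta| \leq n$: The measure $\lambda^\beta_v$ is concentrated on $\pi^{-1}([\beta - \delta,\beta+\delta])$, and
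\begin{equation}\label{approx}
\Big| a(x) - \sum_{v} \varphi_v(x) \lambda_v^\beta(a) \Big| \leq \delta \qquad \forall x \in S_\beta, \ a \in \mathcal E \ .
\end{equation}

Fix $\beta_0$. By the theorem of Lazar and Lindenstrauss, \cite{LL}, $\Aff S_{\beta_0}$ is the closure of an increasing union of subspaces, each spanned by functions $e_1,\dots,e_r \geq 0$ with sum $1$ for which there are points $x_i$ with $e_i(x_i) = 1$. Hence we can find such functions and points with $|a - \sum_i a(x_i)e_i| < \delta$ on $S_{\beta_0}$ for all $a \in \mathcal E$. The restrictions of the elements of $\mathcal A(S)$ are dense in $\Aff S_{\beta_0}$, because they separate points and include the constants. We may therefore replace the $e_i$ by elements of $\mathcal A(S)$ with sum $1$ that are strictly positive on $S_{\beta_0}$, and keep the inequality. Since $\pi$ is proper, the inequality and the positivity persist over an open interval around $\beta_0$, which we take to have length less than $\delta$.

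Cover $[-n,n]$ by finitely many such intervals $U_j$, with corresponding $\beta_j$, $e^j_i$ and $x^j_i$. Choose non-negative $\psi_j \in C_c(U_j)$ whose sum is at most $1$ and equals $1$ on $[-n,n]$, and continuous $\chi_j : \R \to [0,1]$ which are $1$ on $U_j$ and $0$ outside $[\beta_j - \delta,\beta_j+\delta]$. For $|\beta| \leq n$ set $\lambda^\beta = \sum_j \psi_j(\beta)\delta_{x^j_1}$, and
$$
\varphi_{(j,i)} = (\psi_j \circ \pi)\, e^j_i \ , \qquad \lambda^\beta_{(j,i)} = \chi_j(\beta)\delta_{x^j_i} + (1-\chi_j(\beta))\lambda^\beta \ .
$$
Add one more index $v$ with $\varphi_v = 1 - \sum_j \psi_j \circ \pi$, and indices with $\varphi_v = 0$ until $|V|$ is a power of $2$. For these indices set $\lambda_v^\beta = \lambda^\beta$. Let all the measures be constant in $\beta$ on the two half-lines outside $[-n,n]$. This proves the claim.

Let $a_1,a_2,\dots$ be a sequence in $\mathcal A(S)$ which separates points. Use the claim recursively to get $V_n$, $\varphi^n$ and $\lambda^{\beta}_{n,v}$, where in the $n$'th step $\mathcal E$ contains $a_1,\dots,a_n$ and the coordinates of $\varphi^{n-1}$, and $\delta = \delta_n \leq 1/n$. Set
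$$
M_n(\beta)(v,w) = \lambda^\beta_{n+1,w}(\varphi^n_v) \ .
$$
We take $\delta_{m+1}$ so small that $|V_m|\delta_{m+1} \leq 2^{-m}$, and that $\|M_{n,m}(\beta) - M_{n,m}(\beta')\| \leq 2^{-m}$ when $n < m$, $|\beta| \leq m$ and $|\beta - \beta'| \leq \delta_{m+1}$. By \eqref{approx} the limit
$$
\Theta_n(x) = \lim_{m \to \infty} M_{n,m}(\pi(x))\varphi^m(x)
$$
exists, and its distance to the $m$'th term is at most $2^{1-m}$ when $|\pi(x)| \leq m+1$. Thus $\Theta = (\pi,(\Theta_n))$ is a continuous fibrewise affine map $S \to S(M)$. It is injective, since \eqref{approx} gives $a_k(x) = \lim_n \sum_v \Theta_n(x)(v)\lambda^{\pi(x)}_{n,v}(a_k)$ for all $k$.

Let $(\beta,(p_n)) \in S(M)$ and set $\lambda_m = \sum_w p_{m+1}(w)\lambda^\beta_{m+1,w}$. Then $p_m = \int \varphi^m \, \mathrm d\lambda_m$, and hence $\|p_n - \int \Theta_n \, \mathrm d\lambda_m\| \leq 3 \cdot 2^{-m}$ for large $m$. A limit point of $(\lambda_m)$ is a probability measure on $S_\beta$, and its barycenter is mapped to $(\beta,(p_n))$. So $\Theta$ is bijective, and it is a homeomorphism because both spaces are proper over $\R$. Finally, put a one-point set in front of the sequence $(V_n)$.
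\end{proof}

The next lemma is the tool by which we recognize $S(M)$ in a spin system. When $\F$ is a set of real continuous functions on $\Omega$, set $\|\mu\|_{\F} = \sup_{g \in \F}|\mu(g)|$. We say that probability measures $\nu_v$, $v \in V$, are \emph{$\epsilon$-separated by $\F$} when there are functions $q_v \geq 0$ with sum $1$ such that $\nu_v(q_v) \geq 1-\epsilon$ for all $v$, and $\sum_v \pm q_v \in \F$ for every choice of signs.

\begin{lemma}\label{recognize} Let $M$ be a projective system and $O \subseteq \R$ an open set such that both $S(M)$ and the Gibbs bundle of $H$ are trivial over $\R \setminus O$. Let $O_1 \subseteq O_2 \subseteq \cdots$ be subsets of $O$ such that each compact subset of $O$ is contained in one of them. Let $\F_1 \subseteq \F_2 \subseteq \cdots$ be subsets of the unit ball of $C_\R(\Omega)$ whose union spans a dense subspace, and let $\sum_n \epsilon_n < \infty$. Assume that there are probability measures $\nu^\beta_{n,v}$, $v \in V_n$, on $\Omega$, weak* continuous in $\beta \in O_n$, such that the following hold for $\beta \in O_n$, where $\nu^\beta_n(p) = \sum_v p(v)\nu^\beta_{n,v}$.
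\begin{enumerate}
\item[i)] $\|\nu^\beta_{n+1}(p) - \nu^\beta_n(M_n(\beta)p)\|_{\F_n} \leq \epsilon_n$ for all $p \in \Delta(V_{n+1})$.
\item[ii)] The measures $\nu^\beta_{n,v}$, $v \in V_n$, are $\epsilon_n$-separated by $\F_n$.
\item[iii)] For each $\mu \in \mathcal G_\beta$ there is a $p \in \Delta(V_n)$ with $\|\mu - \nu^\beta_n(p)\|_{\F_n} \leq \epsilon_n$.
\end{enumerate}
Assume also that
\begin{enumerate}
\item[iv)] for $\beta \in O$ and any $p_n \in \Delta(V_n)$, all limit points of $\nu^\beta_n(p_n)$ lie in $\mathcal G_\beta$.
\end{enumerate}
Then the Gibbs bundle of $H$ is isomorphic to $S(M)$.
\end{lemma}

\begin{proof} Set $r_n = \sum_{m \geq n}\epsilon_m$. Let $(\beta,p) \in S(M)$ with $\beta \in O$. By i) the weak* limit $\Psi(\beta,p) = \lim_n \nu^\beta_n(p_n)$ exists, and
$$
\|\Psi(\beta,p) - \nu^\beta_n(p_n)\|_{\F_n} \leq r_n
$$
when $\beta \in O_n$. So $\Psi$ is continuous and fibrewise affine over $O$, and $\Psi(\beta,p) \in \mathcal G_\beta$ by iv).

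Assume $\Psi(\beta,p) = \Psi(\beta,p')$. Testing against $\sum_v \pm q_v$ with the signs of $p_n - p_n'$ we get from ii) that $\|p_n - p'_n\| \leq 2r_n + 4\epsilon_n$ for large $n$. Since $\|p_n - p'_n\|$ is non-decreasing in $n$ it follows that $p = p'$. Let next $\mu \in \mathcal G_\beta$, and choose $p^{(m)} \in \Delta(V_m)$ as in iii). By i),
$$
\big\|\mu - \nu^\beta_n\big(M_{n,m}(\beta)p^{(m)}\big)\big\|_{\F_n} \leq r_n
$$
when $n < m$ and $\beta \in O_n$. Along a subsequence of the $m$'s the vectors $M_{n,m}(\beta)p^{(m)}$ converge for every $n$. The limits form an element $(\beta,p)$ of $S(M)$ with $\Psi(\beta,p) = \mu$.

Over $\R \setminus O$ there is only one way to define $\Psi$, and continuity at these points is automatic because the Gibbs bundle is proper and its fibre there is a point. We get a continuous bijection between spaces that are proper over $\R$, and hence a homeomorphism.
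\end{proof}

\section{Proof of Theorem \ref{A}}

The implication c) $\Rightarrow$ a) is trivial. Assume a). There are $\beta$-KMS states for all $\beta$ by \cite{PS}. By Theorem 2.1 in \cite{FU}, applied to $\pm\Phi$, there is only one when $2N|\beta| \sup_x \sum_{X \ni x}\|\Phi_X\|(N+1)^{|X|} < 1$. This gives b). The rest of the section proves b) $\Rightarrow$ c).

We work with couplings and fields in $\{-1,0,1\}$ and rescale at the end. For $\beta < 0$ we reverse all spins on the even sublattice of $\Z^2$. This preserves the uniform measure, so it does not change the isomorphism class of the Gibbs bundle. After the change the Boltzmann weight of \eqref{ising} is, for all $\beta$,
\begin{equation}\label{weight}
\exp\Big( |\beta| \sum J_{xy}\sigma_x\sigma_y + |\beta|\sum_{x \text{ even}} h_x\sigma_x + \beta \sum_{x \text{ odd}} h_x\sigma_x \Big) \ .
\end{equation}

The model will be assembled from \emph{blocks}. A block is a translate of either an $L \times L$ square or one of the trapezoids
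$$
W_i(k,L,L') = \left\{ (x,y) \in \Z^2 : \ kL \leq x \leq kL', \ (i-1)x < ky \leq ix \right\} ,
$$
where $1 \leq i \leq k$ and $L' \geq 2L$. All bonds inside a block have coupling $1$. The $k$ trapezoids are disjoint. The left side of the $i$'th occupies the rows $(i-1)L < y \leq iL$ and its right side the rows $(i-1)L' < y \leq iL'$. The first lemma says that at low temperature a block looks from its boundary like a single spin observed with noise.

\begin{lemma}\label{block} There are a number $b > 0$ and a continuous non-decreasing function $m : [b,\infty[ \ \to \ ]0,1[$ with the following property. Fix $k$, $N$ and $c > 0$. Let $D$ be an $L \times L$ square or a trapezoid $W_i(k,L,L')$. Mark $N$ sites on the sides of the square, or on the vertical sides of the trapezoid, at distance at least $cL$ from each other and from the corners. For the Ising measure on $D$ at inverse temperature $\beta$, with free boundary and no field, the probability that the marked spins take the values $\xi_1,\dots,\xi_N$ is
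\begin{equation}\label{noisy}
(1+o(1)) \ \frac12 \sum_{s = \pm 1} \prod_{j=1}^N \frac{1 + m(\beta)s\xi_j}{2}
\end{equation}
as $L \to \infty$, uniformly in $L'$, in the marked sites, and for $\beta$ in compact subsets of $[b,\infty[$.
\end{lemma}

\begin{proof} Let $A$ be a set of marked sites and $\sigma_A = \prod_{x \in A}\sigma_x$. The expectation $\langle \sigma_A \rangle$ is zero when $|A|$ is odd. We show that it converges to $m(\beta)^{|A|}$ when $|A|$ is even.

The bounded faces of the graph $D$ are unit squares. Hence a set of bonds is the set of bonds with opposite spins in some configuration, then unique up to sign, if and only if each face contains an even number of its elements. Call two bonds adjacent when they lie on a common face, and call a connected set of this kind a contour. For a contour $\gamma$ let $\chi_A(\gamma)$ be the value of $\sigma_A$ in the corresponding configuration. Then $\langle\sigma_A\rangle$ is the quotient of the partition functions of two gases of mutually non-adjacent contours, with weights $\chi_A(\gamma)e^{-2\beta|\gamma|}$ and $e^{-2\beta|\gamma|}$, respectively. The number of contours of length $r$ through a given bond grows at most exponentially, so for $\beta \geq b$, where $b$ is an absolute constant, the cluster expansion of Koteck\'y and Preiss, \cite{KP}, gives
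\begin{equation}\label{cluster}
\log \langle \sigma_A \rangle = \sum_X \phi(X) e^{-2\beta|X|}\Big(\prod_{\gamma \in X}\chi_A(\gamma) - 1\Big) \ .
\end{equation}
Here $X$ runs through the clusters of contours, $|X|$ is the total length, $\phi(X)$ depends only on the adjacency relations in $X$, and $\sum_{X} |\phi(X)|e^{-2b|X|}e^{|X|} \leq 1$ when the sum is over the clusters through a given bond.

Call $X$ long if $100|X|$ exceeds the height of some column of $D$ which it meets. The long clusters contribute $O(L^2e^{-L/100})$ to \eqref{cluster} for a square and $O(\sum_{x \geq kL} xe^{-x/(100k)})$ for a trapezoid, and both tend to $0$. Any other cluster lies in a square of side $r = |X|$, and since the upper and lower sides of $D$ have slopes in $[0,1]$, the sites at distance more than $10r$ from $X$ are connected by paths in $D$ that avoid this square. Such a cluster therefore contributes only when it is within distance $10r$ of $A$. Those with $r \geq r_0$ contribute $O(\sum_{r \geq r_0} r^2e^{-r})$. For fixed $r_0$ and large $L$, each of the remaining ones is close to just one point of $A$, where $D$ looks like a half-plane. It follows that \eqref{cluster} converges to $|A|\log m(\beta)$, uniformly for $\beta \geq b$. Here $\log m(\beta)$ is the sum \eqref{cluster} for the half-plane, with $\chi_A(\gamma)$ replaced by the spin at a fixed boundary site in the configuration that corresponds to $\gamma$ and is $+1$ far away.

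This sum converges uniformly, so $m$ is continuous and positive. It is non-decreasing because $\langle\sigma_x\sigma_y\rangle$ is, by Griffiths' inequality, \cite{FV}. The limits of the $\langle\sigma_A\rangle$ are the moments of the distribution in \eqref{noisy}. Each configuration of the marked spins has probability at least $(1+e^{8\beta})^{-N}$, and therefore $m < 1$ and the convergence also holds in the multiplicative sense.
\end{proof}

In the rest of the section $t = \tanh|\beta|$, and for $|\beta| \geq b$ we write $m = m(|\beta|)$ and define $a,a' > 0$ by
$$
\tanh a = m^2t \ , \qquad \tanh a' = mt \ .
$$
These will be the effective strengths of a bond between two blocks and of a field at a marked site.

A \emph{network} with $k$ inputs and $k'$ outputs is a rectangular array of spins $s_v$, with integers $\kappa_{uv}$ on the pairs of neighbours and integers $n^0_v,n^1_v$ on the vertices, followed by one more column which consists of $k'$ spins in the lowest $k'$ rows. These are the outputs. Each of them has an integer coupling to its left neighbour, and no other couplings or fields. The inputs are the lowest $k$ spins in the first column. The \emph{kernel} $\Gamma(s,s')$ of the network is the sum of
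$$
\exp\Big( a \sum \kappa_{uv}s_us_v + a'\sum_v \left(n^0_v + \sgn(\beta)n^1_v\right)s_v \Big)
$$
over the configurations with input $s$ and output $s'$. It is a positive continuous function of $\beta$ for $|\beta| \geq b$.

\begin{lemma}\label{network} Let $K \subseteq \{\beta : |\beta| \geq b\}$ be compact, let $F : K \times \{\pm1\}^k \times \{\pm 1\}^{k'} \to \ ]0,\infty[$ be continuous and let $\epsilon > 0$. There are a network with kernel $\Gamma$ and numbers $c(\beta) > 0$ such that
$$
e^{-\epsilon} \leq c(\beta)\frac{\Gamma(s,s')}{F(\beta,s,s')} \leq e^{\epsilon} \qquad \forall \beta \in K, \ \forall s,s' \ .
$$
\end{lemma}

\begin{proof} All approximations in the proof are uniform on $K$ and up to a factor that depends only on $\beta$. We identify a spin $s$ with the bit $(1+s)/2$.

The number $z = e^{4a} > 1$ is a continuous and strictly increasing function of $|\beta|$. For fixed $s,s'$ and $\sgn \beta$ we can therefore regard $F$ as a function of $z/(1+z)$ and extend it to a positive continuous function on $[0,1]$. Approximate these finitely many functions by their Bernstein polynomials of a common degree $d$ and multiply by $(1+z)^d$. This gives polynomials in $z$ with positive coefficients. We may take the coefficients to be rational and then, after multiplication by a common denominator, to be integers. Each polynomial is now a sum of powers of $z$, with repetitions. Hence $F$ is approximated by
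\begin{equation}\label{hidden}
\sum_{y} z^{Q(s,s',x_0,y)} \ ,
\end{equation}
where $x_0$ is the bit $(1+\sgn\beta)/2$, $y$ is a long string of bits and $Q$ is integer valued; on the strings that are not needed we give $Q$ a large negative value. Like any integer valued function of bits, $Q$ is a polynomial with integer coefficients.

We may introduce new bits in \eqref{hidden} as follows. Let $C$ be a polynomial with integer coefficients which is non-negative on bits, and which for each value of the old bits vanishes for exactly one value of the new. If we replace $Q$ by $Q - nC$ and sum also over the new bits, then as $n \to \infty$ the sum converges to the sum over the zeros of $C$. The polynomial $xy - 2xw - 2yw + 3w$ imposes in this way the relation $w = xy$, and by using it repeatedly we may assume that $Q$ has degree at most two.

Draw the graph whose edges are the quadratic terms of $Q$ in a rectangle, with the inputs in order on the left side, the outputs in order on the right side, and finitely many transversal crossings of pairs of edges. The polynomial $(x-x')^2$ makes $x'$ a copy of $x$. The polynomial
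$$
(x+y+u-2w_1)^2 + (x+u+y'-2w_2)^2 + (y+u+x'-2w_3)^2
$$
has exactly one zero for given $x,y$, and there $x'=x$ and $y' = y$. Its graph is planar: It consists of the triangles $xyu$, $xuy'$ and $yux'$, with one $w_i$ inside each, and $x,y,x',y'$ lie on the outer face in this cyclic order. Carry a copy of one endpoint along each edge of the drawing, use this polynomial at the crossings, and couple the last copy to the other endpoint. We may thus assume that the drawing has no crossings.

In terms of spins, $z^Q$ is now proportional to $\exp(a\sum\kappa_{uv}s_us_v + a\sum_v n_vs_v)$ with integers $\kappa_{uv}$ and $n_v$. Replace $n_vs_v$ by $n_vs_vs_{v^*}$, where $v^*$ is a new vertex attached only to $v$, and force $s_{v^*}$ to be $1$ by taking $n^0_{v^*}$ large. Let the spin $x_0$ be summed over like the others, and force it to be $\sgn\beta$ by taking $n^1$ large at that vertex. Finally, place the planar graph in a sufficiently fine grid. Each vertex is represented by a connected set of grid points, these sets are disjoint, and the sets of adjacent vertices touch. The sets of the inputs and outputs can be extended by disjoint paths to their prescribed positions, since they come in the right order. Tie the spins of each set together by large positive couplings, and leave the unused grid points uncoupled.
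\end{proof}

Let now $(S,\pi)$ satisfy b). Choose $J > 0$ such that $(S,J\pi)$ is trivial over $[-b-1,b+1]$. If $H$ realizes $(S,J\pi)$, then $JH$ realizes $(S,\pi)$, so we may assume that $J = 1$. By Lemma \ref{projective} we can take $S = S(M)$, where $V_n = \{\pm 1\}^{k_n}$, $k_1 = 0$ and $k_n \geq 1$ for $n \geq 2$. When $|\beta| \leq b+1$, the sets $M_{n,j}(\beta)\Delta(V_j)$ decrease to a point as $j \to \infty$, and their diameters tend to zero uniformly by Dini's theorem. After passing to a subsequence we may therefore assume that for these $\beta$ any two columns of $M_n(\beta)$ have distance at most $2^{-n}/|V_n|$. The stochastic matrices
$$
M'_n(s,s') = (1-2^{-n})M_n(\beta)(s,s') + 2^{-n}/|V_n|
$$
have positive entries, and
\begin{equation}\label{flat}
M'_n(s,s') \leq 2M'_n(s,s'') \qquad \text{when } |\beta| \leq b+1 \ .
\end{equation}

For $n \geq 2$ choose natural numbers $\ell_n$ and $N_n$ such that
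\begin{align}
&\left(\frac{1+t^{\ell_n}}{1-t^{\ell_n}}\right)^{k_nN_n} \leq 2 && \text{when } |\beta| \leq b \ , \label{closed}\\
&\rho_n := \left(\frac{1-m^2t^{\ell_n}}{1+m^2t^{\ell_n}}\right)^{N_n} \leq 2^{-k_n-n} && \text{when } |\beta| \geq b+1 \ . \label{open}
\end{align}
This is achieved by taking $\ell_n$ large and $N_n$ the integer part of $(\tanh b \, \tanh(b+1))^{-\ell_n/2}$. For $s \in V_n$ and $\xi = (\xi_{ij}) \in \{\pm 1\}^{k_n \times N_n}$ set
$$
A_n(s,\xi) = \prod_{i,j}\frac{1+ms_i\xi_{ij}}{2} \ , \qquad B_n(s,\xi) = \prod_{i,j}\left(1+mt^{\ell_n}s_i\xi_{ij}\right) \ ,
$$
and set $B_1 = 1$. Let $d(s,s')$ be the Hamming distance. Then
\begin{equation}\label{link}
\sum_\xi A_n(s,\xi)B_n(s',\xi) = \left(1+m^2t^{\ell_n}\right)^{k_nN_n}\rho_n^{\,d(s,s')} \ .
\end{equation}

The Ising model consists of \emph{stages}, placed from left to right on top of the horizontal axis. The $n$'th stage is determined by a network with $k_n$ inputs, $k_{n+1}$ outputs and kernel $\Gamma_n$, and by two numbers $L_n$ and $L_{n+1} \geq 2L_n$. It is built as follows.
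\begin{itemize}
\item The spins of the rectangular array are replaced by adjacent $L_n \times L_n$ squares, and the $i$'th output by a horizontal translate of $W_i(k_{n+1},L_n,L_{n+1})$ whose left side is adjacent to the last square in row $i$.
\item A coupling $\kappa_{uv}$ is realized by giving $|\kappa_{uv}|$ of the bonds between the two blocks the value $\sgn\kappa_{uv}$. We put the field $\sgn n^0_v$ on $|n^0_v|$ even sites and the field $\sgn n^1_v$ on $|n^1_v|$ odd sites on the sides of the square $v$.
\item We select $N_{n+1}$ sites on the right side of each trapezoid, as evenly spaced between the corners as possible. They form the set $C_{n+1}$.
\item When $n \geq 2$, each site of $C_n$ is joined to the left side of the input square in the same row by a horizontal path of $\ell_n$ bonds with coupling $1$. We set $C_1 = \emptyset$.
\end{itemize}
All couplings and fields not mentioned are zero. The sites of the blocks that are used in the last three items are the marked sites. We place them as required in Lemma \ref{block}, with a constant $c$ which does not depend on $L_n$ and $L_{n+1}$.

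Let $\Lambda_n$ be the set of sites in the first $n-1$ stages, so that $C_n \subseteq \Lambda_n$, and let $w_n(\sigma)$ be the weight \eqref{weight} of a configuration on $\Lambda_n$. For configurations $\xi$ on $C_n$ and $\xi'$ on $C_{n+1}$ let $Z_n(\xi,\xi')$ be the weight of the bonds and fields of the $n$'th stage, summed over its remaining spins. For $|\beta| \geq b$ and $s \in V_n$ define a probability measure on $\{\pm 1\}^{\Lambda_n}$ by
$$
\nu^\beta_{n,s}(\sigma) = \frac{w_n(\sigma)B_n(s,\sigma|_{C_n})}{z_n(s)} \ , \qquad z_n(s) = \sum_\sigma w_n(\sigma)B_n(s,\sigma|_{C_n}) \ .
$$
In particular, $z_1 = 1$.

We now choose the networks and the numbers $L_n$. Set $K_n = \{\beta : b \leq |\beta| \leq b+n\}$. For positive functions of $\beta$ and some spins we write $F \approx_\epsilon G$ when $e^{-\epsilon} \leq c(\beta)F/G \leq e^{\epsilon}$ for a number $c(\beta)$ that does not depend on the spins. Assume that the first $n-1$ networks and $L_1,\dots,L_{n-1}$ have been chosen. Then the first $n-2$ stages are complete and $z_{n-1}$ is known. Set $\hat z_1 = 1$ and
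$$
\hat z_n(s'') = \sum_{s,s'} z_{n-1}(s)\Gamma_{n-1}(s,s')\rho_n^{\,d(s',s'')} \ , \qquad n \geq 2 \ .
$$
By Lemma \ref{network} we can choose the $n$'th network such that
\begin{equation}\label{choice1}
\Gamma_n(s,s') \approx_{2^{-n}} M'_n(s,s')/\hat z_n(s) \qquad \text{on } K_n \ .
\end{equation}
Next we choose $L_n \geq 2L_{n-1}$ so large that, for every $L_{n+1} \geq 2L_n$,
\begin{equation}\label{choice2}
Z_n(\xi,\xi') \approx_{2^{-n}} \sum_{s,s'} B_n(s,\xi)\Gamma_n(s,s')A_{n+1}(s',\xi') \qquad \text{on } K_n \ .
\end{equation}
To see that this is possible, sum first over the unmarked spins. Up to a factor that depends only on $\beta$, each block then contributes the law of its marked spins. By Lemma \ref{block} we may replace this law by the one where a sign $s_v$ is drawn at random and the marked spins are then independent with mean $ms_v$. A bond between blocks gives a factor proportional to $1 \pm t\sigma_x\sigma_y$, a field gives $1 \pm t\sigma_x$ and a path gives $1 + t^{\ell_n}\xi_{ij}\sigma_x$. Each marked spin outside $C_{n+1}$ occurs in exactly one of these factors. Averaging turns the first two into multiples of $e^{\pm as_us_v}$ and $e^{\pm a's_v}$, and the paths together give $B_n$. The spins in $C_{n+1}$ give $A_{n+1}$. This proves \eqref{choice2} and completes the construction.

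It follows from \eqref{choice2} and \eqref{link} that $z_{n+1} \approx_{2^{-n}} \hat z_{n+1}$ on $K_n$. Combined with \eqref{choice1} this shows that $z_n(s)\Gamma_n(s,s') \approx_{3\cdot 2^{-n}} M'_n(s,s')$ on $K_{n-1}$. Thus the errors made in earlier stages do not accumulate, and for $n \geq 2$ we have
\begin{equation}\label{key}
w_n(\sigma)Z_n(\sigma|_{C_n},\xi') \ \approx_{4 \cdot 2^{-n}} \ \sum_{s,s'}\nu^\beta_{n,s}(\sigma)M'_n(s,s')A_{n+1}(s',\xi') \qquad \text{on } K_{n-1} \ .
\end{equation}
Let $\mu_{n,\xi'}$ be the probability measure on $\{\pm 1\}^{\Lambda_n}$ which is proportional to the left hand side of \eqref{key}; it is defined for all $\beta$. The only spins outside $\Lambda_{n+1} \setminus C_{n+1}$ which interact with this set are those in $C_{n+1}$. Hence
\begin{equation}\label{mixture}
\text{the marginal on $\Lambda_n$ of any $\mu \in \mathcal G_\beta$ is a convex combination of the $\mu_{n,\xi'}$.}
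\end{equation}
We call a site \emph{free} when it belongs to no stage. Under any Gibbs measure the spins at the free sites are uniformly distributed and independent of all others.

\begin{lemma}\label{unique} The Gibbs bundle is trivial over $[-b-1,b+1]$.
\end{lemma}

\begin{proof} When $|\beta| \leq b$, the function $Z_n(\xi,\xi')$ depends on $\xi$ only through the factors $1+t^{\ell_n}\xi_{ij}\sigma_x$, and by \eqref{closed} it changes by at most a factor $2$ when $\xi$ is changed. When $b \leq |\beta| \leq b+1$ we have \eqref{key} and \eqref{flat}. In both cases it follows that $\mu_{n,\xi'} \leq C\mu_{n,\xi''}$ for all $n \geq 2$ and all $\xi',\xi''$, where $C$ is an absolute constant. By \eqref{mixture}, $\mu \leq C\mu'$ for all $\mu,\mu' \in \mathcal G_\beta$. When $\mu'$ is extremal this implies that $\mu = \mu'$.
\end{proof}

It remains to check the conditions of Lemma \ref{recognize}. We take $O = \{\beta : |\beta| > b+1\}$, $O_n = O \cap K_{n-2}$ and $\epsilon_n = C2^{-n}$ for a large absolute constant $C$. Let $\F_n$ consist of the continuous functions $g$ with $|g| \leq 1$ that depend only on the spins in $\Lambda_n$ and at the free sites. Extend $\nu^\beta_{n,s}$ to $\{\pm 1\}^{\Z^2}$ by letting the spins outside $\Lambda_n$ be uniformly distributed and independent. These measures depend continuously on $\beta$.

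i) Multiply \eqref{key} by $B_{n+1}(s'',\xi')$ and sum over $\xi'$. The left hand side becomes a multiple of the marginal of $\nu^\beta_{n+1,s''}$ on $\Lambda_n$, and by \eqref{link} the right hand side becomes a multiple of
$$
\sum_{s'}\rho_{n+1}^{\,d(s',s'')}\sum_s M'_n(s,s')\nu^\beta_{n,s} \ .
$$
By \eqref{open} the terms with $s' \neq s''$ have total mass at most $2^{-n}$. Since the columns of $M'_n$ and $M_n(\beta)$ differ by at most $2^{1-n}$, this gives i).

ii) Multiply \eqref{key} by $B_{n+1}(s'',\xi')$ and sum instead over $\sigma$. We find that the law of the spins in $C_{n+1}$ under $\nu^\beta_{n+1,s''}$ is $\approx_{4\cdot 2^{-n}} \sum_{s'}A_{n+1}(s',\xi')B_{n+1}(s'',\xi')$. Set
$$
q_{s''}(\xi') = A_{n+1}(s'',\xi') \Big/ \sum_{s'}A_{n+1}(s',\xi') \ .
$$
With respect to the normalization of the last measure, $q_{s''}$ has mean $1/\sum_{s'}\rho_{n+1}^{\,d(s',s'')} \geq 1-2^{-n}$. Hence $\nu^\beta_{n+1,s''}(q_{s''}) \geq 1-\epsilon_{n+1}$.

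iii) By \eqref{key} each $\mu_{n,\xi'}$ is within $\epsilon_n$ in norm of a convex combination of the $\nu^\beta_{n,s}$. Now use \eqref{mixture}.

iv) The measure $\nu^\beta_{n,s}$ satisfies the Gibbs equation \eqref{gibbs} at the free sites and at the sites of $\Lambda_n \setminus C_n$. Every site is of this kind for all large $n$, and the equation passes to convex combinations and weak* limits.

Thus the Gibbs bundle is isomorphic to $S(M)$, and Theorem \ref{A} is proved. \qed

\section{Proof of Theorem \ref{B}}

The implication c) $\Rightarrow$ a) is trivial, and a) $\Rightarrow$ b) was noted at the beginning of Section \ref{prep}. We prove b) $\Rightarrow$ c).

Let $\M$ be the compact convex set of shift invariant probability measures on $\Omega = \{\pm1\}^\Z$, and let $h : \M \to [0,\log 2]$ be the entropy. It is affine and upper semi-continuous, and every $\mu \in \M$ is the limit of a sequence of ergodic measures whose entropies converge to $h(\mu)$; see \cite{I}. For a continuous, not necessarily affine, function $E$ on $\M$ set
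\begin{align*}
&P(E,\beta) = \max_{\mu \in \M}\ (h(\mu) - \beta E(\mu)) \ , \\
&\df(E,\beta,\mu) = P(E,\beta) - h(\mu) + \beta E(\mu) \ ,
\end{align*}
and let $\Max(E,\beta)$ be the set of $\mu$ for which the defect $\df(E,\beta,\mu)$ is zero. We regard $f \in \mathcal B$ as the function $\mu \mapsto \mu(f)$ on $\M$. Then $\Max(f,\beta)$ is the set of equilibrium states of the potential $-\beta f$. The following is the variational principle of Dobrushin, Lanford and Ruelle. The usual proof works in $\mathcal B$, and we include it.

\begin{lemma}\label{DLR} For $f \in \mathcal B$ we have $\Max(f,\beta) = \mathcal G_\beta \cap \M$.
\end{lemma}

\begin{proof} We may absorb $\beta$ in $f$ and take $\beta = 1$. Set $\Sigma_n = \sum_{x=1}^n f \circ T^x$. If $\sigma$ and $\sigma'$ agree outside $[1,n]$, then $H(\sigma') - H(\sigma) = \Sigma_n(\sigma') - \Sigma_n(\sigma) + o(n)$ because $\var f < \infty$. If they agree on $[1,n]$, then $\Sigma_n(\sigma') - \Sigma_n(\sigma) = o(n)$. Hence there are constants $c_n$ such that any Gibbs measure $\mu$ gives the word $\sigma|_{[1,n]}$ the probability $\exp(-\Sigma_n(\sigma) - c_n + o(n))$, uniformly in $\sigma$. For $\nu \in \M$ the relative entropy of $\nu$ with respect to $\mu$ on $[1,n]$ is therefore $c_n - n(h(\nu) - \nu(f)) + o(n)$. It is non-negative, and zero for $\nu = \mu$. So an invariant Gibbs measure lies in $\Max(f,1)$.

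Assume that $\mu \in \Max(f,1)$ is not a Gibbs measure. There is then a function $g$ of finitely many spins such that $\mu(g) > \nu(g)$ for all $\nu \in \mathcal G_1 \cap \M$. For $t > 0$ let $\nu_t$ be an invariant Gibbs measure for $f - tg$; one is obtained by averaging. By the first part $\nu_t \in \Max(f-tg,1)$, which implies $\nu_t(g) \geq \mu(g)$. A limit point of $\nu_t$ as $t \to 0$ lies in $\mathcal G_1 \cap \M$, and this is a contradiction.
\end{proof}

A function on $\Omega$ is \emph{local} when it depends on finitely many spins, and \emph{non-degenerate} when it is not constant as a function on $\M$. For a non-degenerate local $f$ the set $\Max(f,\beta)$ consists of one measure, which depends continuously on $\beta$, and $P(f,\cdot)$ is real analytic with strictly positive second derivative; see Chapters 3 and 4 in \cite{PP}.

Define a metric on $\M$ by
$$
d(\mu,\nu) = \sup\left\{|\mu(g) - \nu(g)| : \ g \text{ local}, \ \var g \leq 1\right\} \ .
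$$
Note that $d(\mu,(1-\theta)\mu + \theta\nu) \leq \theta$ for $\theta \in [0,1]$. A \emph{mean field} is a weak* continuous function $F : \M \to \R$ which is Lipschitz for $d$ and depends only on the marginal on $R$ consecutive sites, for some $R$. Set $\|F\|_* = \sup|F| + \Lip F$. Let $\rho_L(\sigma) \in \M$ be the invariant measure on the orbit of the $L$-periodic sequence that agrees with $\sigma$ on $[1,L]$, and define a local function by
$$
F^{[L]} = F \circ \rho_L \ .
$$
Since $d(\rho_L(\sigma),\rho_L(\sigma^x)) \leq 1/L$ we have
\begin{equation}\label{kacnorm}
\osc_x F^{[L]} \leq L^{-1}\Lip F \ , \qquad \|F^{[L]}\|_{\mathcal B} \leq \|F\|_* \ .
\end{equation}
The next lemma is a version of the Lebowitz--Penrose limit.

\begin{lemma}\label{kac} Let $f$ be local and $F$ a mean field. Set $E = f + F$ and $f_L = f + F^{[L]}$. Then $P(f_L,\beta) \to P(E,\beta)$ locally uniformly as $L \to \infty$. If $L_j \to \infty$, $\beta_j \to \beta$, $\mu_j \to \mu$ and $\df(f_{L_j},\beta_j,\mu_j) \to 0$, then $\mu$ lies in the closed convex hull of $\Max(E,\beta)$.
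\end{lemma}

\begin{proof} When $\lambda \in \M$ is ergodic, $\rho_L \to \lambda$ almost surely, and so $\lambda(f_L) \to E(\lambda)$. Since ergodic measures approximate any measure together with its entropy, it follows that $\liminf_j P(f_{L_j},\beta_j) \geq P(E,\beta)$.

Let now $\mu_j \to \mu$ be arbitrary, and let $Q_j$ be the law of $\rho_{L_j}$ under $\mu_j$. We may assume that $Q_j$ converges to a probability measure $Q$ on $\M$. Its barycenter is $\mu$, and $\mu_j(f_{L_j}) \to \int E \, \mathrm dQ$. Let $h_r(\nu)$ be the conditional entropy under $\nu$ of a spin given the $r$ preceding ones. The functions $h_r$ are continuous and decrease to $h$. The marginal of $\rho_L(\sigma)$ on $r+1$ consecutive sites takes only polynomially many values. At most $2^re^{Lh_r(\nu)}$ words of length $L$ give the same marginal $\nu$, because each of them has probability $e^{-Lh_r(\nu)}$ for the $r$-step Markov chain defined by $\nu$ and started from the last $r$ letters of the word. As $Lh$ is at most the entropy of $L$ consecutive spins, it follows that $h(\mu_j) \leq \int h_r \, \mathrm dQ_j + o(1)$. Letting first $j$ and then $r$ tend to infinity we get
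$$
\limsup_j \left(h(\mu_j) - \beta_j\mu_j(f_{L_j})\right) \leq \int (h - \beta E) \ \mathrm dQ \leq P(E,\beta) \ .
$$
This proves the first assertion. If the defects tend to zero, both inequalities are equalities, and $Q$ is concentrated on $\Max(E,\beta)$.
\end{proof}

The following lemma is the main step. It replaces a mean field by a local interaction, and adds a new and much smaller mean field whose phases are close to prescribed mixtures of the old ones. It is essential that the bound $\eta$ on the new mean field is given before $L$.

\begin{lemma}\label{step} Let $f$ be a non-degenerate local function and $F$ a mean field such that $E = f+F$ satisfies $P(E,\cdot) = P(f,\cdot)$. Let $W$ be a finite set with at least two elements, $K \subseteq \R\setminus\{0\}$ a compact set, $\F$ a finite set of local functions bounded by $1$, and $\epsilon,\eta > 0$. For $\beta \in \R$ and $w \in W$ let $\mu^\beta_w$ be a convex combination of elements from $\Max(E,\beta)$.

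For all sufficiently large $L$ the function $f_L = f + F^{[L]}$ is non-degenerate, and there are a mean field $F'$, a finite set $\F' \supseteq \F$ of local functions bounded by $1$, and measures $\nu^\beta_w \in \M$, continuous in $\beta \in K$, such that
\begin{enumerate}
\item[1)] $\|F'\|_* \leq \eta$ and $P(f_L + F',\cdot) = P(f_L,\cdot)$,
\end{enumerate}
and for all $\beta \in K$,
\begin{enumerate}
\item[2)] $\Max(f_L+F',\beta)$ and $\{\nu^\beta_w : w \in W\}$ have Hausdorff distance at most $\epsilon$ for $\|\cdot\|_{\F'}$,
\item[3)] $\df(f_L,\beta,\nu^\beta_w) \leq \epsilon$,
\item[4)] the measures $\nu^\beta_w$ are $\epsilon$-separated by $\F'$, and
\item[5)] $\nu^\beta_w$ is within $\epsilon$, for $\|\cdot\|_\F$, of the convex hull of $\{\mu^{\beta'}_w : |\beta'-\beta| \leq \epsilon\}$.
\end{enumerate}
\end{lemma}

\begin{proof} \emph{Step 1. Thermodynamic functions.} Let $e(\beta) = -\partial_\beta P(f,\beta)$ and $y(\beta) = P(f,\beta) + \beta e(\beta)$ be the energy and the entropy of the element of $\Max(f,\beta)$. The map $e$ is a decreasing diffeomorphism onto an open interval, and $y = s \circ e$ for a smooth function $s$ with $s'(e(\beta)) = \beta$. Since $P(E,\cdot) = P(f,\cdot)$ is differentiable, every $\mu \in \Max(E,\beta)$ has $E(\mu) = e(\beta)$ and $h(\mu) = s(e(\beta))$.

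By Lemma \ref{kac} and convexity, $f_L$ is non-degenerate for large $L$ and the corresponding functions $e_L, y_L$ converge locally uniformly to $e,y$. For $y \in [0,\log 2]$ set
$$
u_L(y) = \min\{\mu(f_L) : \ h(\mu) \geq y\} \ ,
$$
and define $u$ in the same way from $f$. These functions are non-decreasing. For $\beta > 0$ we have $u_L(y_L(\beta)) = e_L(\beta)$, $u_L'(y_L(\beta)) = 1/\beta$, and
\begin{equation}\label{legendre}
y - \beta u_L(y) \leq P(f_L,\beta) \ , \ \text{ with equality exactly when } y = y_L(\beta) \ .
\end{equation}
In particular, $u_L \to u$ and $u'_L \to u' > 0$, uniformly on compact subsets of the open interval $y(]0,\infty[)$.

Set $K^+ = K \cap \ ]0,\infty[$. Choose a compact interval $Y \subseteq y(]0,\infty[)$ with $y(K^+)$ in its interior, and a Lipschitz function $\chi : \R \to [0,1]$ which is $1$ on a neighbourhood of $e(K^+)$ and is supported in the interior of $u(Y)$. For large $L$ its support is also in the interior of $u_L(Y)$. Note that $u(Y)$ lies strictly to the left of $e(0)$. Negative $\beta$ are treated by changing the signs of all energies and inverse temperatures, and this gives a similar interval of energies strictly to the right of $e(0)$. Let $I \subseteq e(\R)$ be a compact interval which contains both in its interior.

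\smallskip

\emph{Step 2. The targets.} Let $t > 0$ be a small parameter. From now on every assertion is meant for small $t$ and for $L$ larger than a number that depends on $t$. Constants, including those implied by $O(\cdot)$, are independent of $t$ and $L$. Identify $W$ with $\Z/k$.

For each integer $i$ with $it \in I$, define $\beta_i$ by $e(\beta_i) = it$. Let $w$ be the class of $i$, and replace each constituent of $\mu^{\beta_i}_w$ by an ergodic measure on which $h$, $E$ and the elements of $\F$ take the same values up to $t^2$. Call the resulting convex combination $\lambda_i$. By the ergodic theorem,
$$
\lambda_i(f_L) = it + O(t^2) \ , \qquad h(\lambda_i) = s(it) + O(t^2) \ .
$$
For $w \in W$ let $\tau_w : \R \to \M$ be the map which takes the value $\lambda_i$ at $it$ for the indices $i$ in the class $w$, is affine between these points, and is constant beyond the first and the last of them. Since $s$ is smooth,
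\begin{equation}\label{target}
\tau_w(e)(f_L) = e + O(t^2) \ , \qquad h(\tau_w(e)) = s(e) + O(t^2) \ ,
\end{equation}
uniformly for $e$ in compact subsets of the interior of $I$. In the total variation norm,
\begin{equation}\label{slope}
\|\tau_w(e) - \tau_w(e')\| \leq 2|e-e'|/t \ .
\end{equation}

Let $\phi_w : \R \to [0,1]$ be $1$ on the integers in the class $w$, $0$ on the other integers, and affine in between. Set $q_w = \phi_w(E^{[L]}/t)$. Then $\sum_w q_w = 1$, and the ergodic theorem shows that $\lambda_i(q_w) \geq 1-2t$ when $i$ is in the class $w$. Let $\F'$ consist of $\F$ and the functions $\sum_w \pm q_w$. By \eqref{kacnorm}, $\var g = O(1/t)$ for $g \in \F'$. We set
$$
\nu^\beta_w = \tau_w(e(\beta)) \ .
$$
Then 3), 4) and 5) hold when $t$ is small.

\smallskip

\emph{Step 3. The new mean field.} Define a mean field $\Pi_w \geq 0$ by
$$
\Pi_w(\mu) = t \, \chi(\mu(f_L)) \, \big\|\mu - \tau_w(\mu(f_L))\big\|_{\F'} \ .
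$$
Since $\var f_L$ is bounded, it follows from \eqref{slope} and the bound on $\var g$ that $\|\Pi_w\|_* \leq C$ for a constant $C$. For a small $\gamma > 0$ set
$$
E_w = f_L + \gamma\Pi_w \ , \qquad u_w(y) = \min\{E_w(\mu) : h(\mu) \geq y\} \ , \qquad \delta_w = u_w - u_L \ .
$$
Then $0 \leq \delta_w \leq \gamma C$. If $y$ is not an interior point of $Y$ we have $\chi(u_L(y)) = 0$, and hence $\delta_w(y) = 0$.

We claim that the Lipschitz constant of $\delta_w$ on $Y$ can be made arbitrarily small by a choice of $\gamma$ which is independent of $t$ and $L$. Let $\zeta > 0$. Choose $r > 0$ such that, for large $L$, the derivative $u'_L$ varies by at most $\zeta$ on every interval of length $r$ that meets $Y$. Let $y,y' \in Y$ with $y' = y \pm \theta r$, where $0 \leq \theta \leq 1$. Let $\mu$ be a minimizer for $u_w(y)$ and $\nu$ a minimizer for $u_L(y \pm r)$. The measure $(1-\theta)\mu + \theta\nu$ has entropy at least $y'$, and $\mu(f_L) \geq u_L(y)$. Hence
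\begin{align*}
u_w(y') - u_w(y) \ &\leq \ \theta\left(u_L(y\pm r) - u_L(y)\right) + \gamma C\theta \\
&\leq \ u_L(y') - u_L(y) + (\zeta + \gamma C/r)|y'-y| \ .
\end{align*}
Since $y$ and $y'$ can be interchanged, the claim follows by taking $\gamma \leq \zeta r/C$.

Because $u_L'$ is bounded away from zero on $Y$, it follows that $u_w$ is an increasing homeomorphism of $Y$ onto $u_L(Y)$. Define $R_w : \R \to \R$ to be $u_L \circ u_w^{-1}$ on $u_L(Y)$ and the identity elsewhere. Then $R_w$ is strictly increasing, $R_w \circ u_w = u_L$ on $[0,\log 2]$, and both the supremum norm and the Lipschitz constant of $R_w - \mathrm{id}$ are as small as we like. Set
$$
E^+ = \min_w R_w \circ E_w \ , \qquad F^+ = E^+ - f_L = \min_w \left(\gamma\Pi_w + (R_w - \mathrm{id})\circ E_w\right) \ .
$$
We fix $\gamma$, independently of $t$ and $L$, such that $\|F^+\|_* \leq \eta/2$. Note that $F^+$ is a mean field and that $F^+(\mu) = 0$ unless $\mu(f_L) \in u_L(Y)$.

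For all $\mu$ and $w$ we have $R_w(E_w(\mu)) \geq R_w(u_w(h(\mu))) = u_L(h(\mu))$, while a minimizer $\mu$ for $u_w(y)$ has $h(\mu) \geq y$ and $E^+(\mu) \leq u_L(y)$. By \eqref{legendre} it follows that for $\beta > 0$ we have $P(E^+,\beta) = P(f_L,\beta)$ and
\begin{equation}\label{wells}
\Max(E^+,\beta) = \bigcup_{w \in W}\left\{\text{minimizers for } u_w(y_L(\beta))\right\} \ .
\end{equation}
None of the sets on the right is empty.

Let $F^-$ be the mean field obtained in the same way for negative $\beta$, with the same $\tau_w$ and $\F'$, and set $F' = F^+ + F^-$. There is a constant $c > 0$, determined by the intervals in Step 1, such that $F^-(\mu) = 0$ unless $\mu(f_L) \geq e_L(0) + c$, and we may assume that $\eta < c$. For such $\mu$ both $E^+(\mu)$ and $(f_L+F')(\mu)$ exceed $e_L(0)$. Since $\log 2 - \beta e_L(0) \leq P(f_L,\beta)$, these measures play no role in the maximization when $\beta > 0$. So for $\beta > 0$ the functions $f_L+F'$ and $E^+$ have the same $P$ and the same $\Max$. The same argument applies to $\beta < 0$, and 1) follows.

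\smallskip

\emph{Step 4. Location of the phases.} Let $\beta \in K^+$ and $y = y_L(\beta)$. For large $L$ we have $y = s(e(\beta)) + O(t^2)$ and $u_L(y) = e(\beta) + O(t^2)$. Since $s'$ is positive and bounded away from zero near $e(K^+)$, it follows from \eqref{target} that $h(\tau_w(e)) \geq y$ for some $e = e(\beta) + O(t^2)$. By \eqref{target} and \eqref{slope}, $\Pi_w(\tau_w(e)) = O(t^2)$. Hence $\delta_w(y) = O(t^2)$. If $\mu$ is a minimizer for $u_w(y)$, then
$$
\left(\mu(f_L) - u_L(y)\right) + \gamma\Pi_w(\mu) = \delta_w(y) \ ,
$$
and both terms on the left are non-negative. Thus $\mu(f_L) = e(\beta) + O(t^2)$, so that $\chi(\mu(f_L)) = 1$, and then $\|\mu - \tau_w(\mu(f_L))\|_{\F'} = O(t)$. Using \eqref{slope} once more we get $\|\mu - \nu^\beta_w\|_{\F'} = O(t)$. In view of \eqref{wells} this proves 2) for $\beta > 0$, and the case $\beta < 0$ is symmetric.
\end{proof}

Let now $(S,\pi)$ satisfy b), and write $S = S(M)$ as in Lemma \ref{projective}. If the spins outside $[-n,n]$ are set equal to $1$ in an element of $\mathcal B$, the resulting local functions converge to it in $\mathcal B$ by dominated convergence. A degenerate function becomes non-degenerate when a small multiple of $\sigma_0$ is added. It suffices therefore to fix a non-degenerate local function $f_1$ and a number $\eta_1 \in \ ]0,1]$, and to find $f$ as in c) with $\|f - f_1\|_{\mathcal B} \leq 2\eta_1$.

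Set $K_n = \{\beta : 1/n \leq |\beta| \leq n\}$ and let $g_1,g_2,\dots$ be the indicator functions of the cylinder sets. We construct non-degenerate local functions $f_n$, mean fields $F_n$, numbers $\eta_n$, increasing finite sets $\F_n \ni g_n$, and measures $\nu^\beta_{n,v} \in \M$, $v \in V_n$, continuous in $\beta \in K_n$. They will satisfy 1)--4) of Lemma \ref{step} with
$$
f_n, \ F_n, \ \F_n, \ V_n, \ K_n, \ 2^{-n}, \ \eta_n \quad \text{in place of} \quad f_L, \ F', \ \F', \ W, \ K, \ \epsilon, \ \eta \ .
$$
To start, let $F_1 = 0$ and $\F_1 = \{g_1,1,-1\}$, and let $\nu^\beta_{1,v}$ be the element of $\Max(f_1,\beta)$.

Assume that the $n$'th data are given. By 2), Lemma \ref{kac} and compactness there is a $\kappa_n > 0$ such that for all large $L$, all $\beta \in K_n$ and all $\mu \in \M$,
\begin{equation}\label{stable}
\df\big(f_n + F_n^{[L]},\beta,\mu\big) \leq \kappa_n \ \ \Longrightarrow \ \ \min_{p \in \Delta(V_n)}\|\mu - \nu^\beta_n(p)\|_{\F_n} \leq 2^{1-n} \ .
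\end{equation}
Choose $R_n \geq n$ such that $f_n$ depends only on $R_n$ consecutive spins and $F_n$ only on the marginal on $R_n$ consecutive sites. Set $N_n = 2^{R_n^2}$ and
$$
\eta_{n+1} = \min\left\{\eta_n/2, \ \kappa_n/(4n), \ 1/N_n\right\} \ .
$$
For $\beta \in \R$ and $v \in V_n$ choose $\omega^\beta_v \in \Max(f_n+F_n,\beta)$, such that $\|\omega^\beta_v - \nu^\beta_{n,v}\|_{\F_n} \leq 2^{-n}$ when $\beta \in K_n$. Apply Lemma \ref{step} to $f_n$ and $F_n$ with $W = V_{n+1}$, $K = K_{n+1}$, $\F = \F_n \cup \{g_{n+1}\}$, $\eta = \eta_{n+1}$, a small $\epsilon \leq 2^{-n-1}$ and
$$
\mu^\beta_w = \sum_v M_n(\beta)(v,w)\,\omega^\beta_v \ .
$$
Take $L = L_n \geq N_n^2$ so large that \eqref{stable} also holds. This gives $f_{n+1} = f_n + F_n^{[L_n]}$ and the rest of the data. Since $M_n$ and $\nu_{n,v}$ are continuous in $\beta$, and $K_{n-1}$ lies in the interior of $K_n$, it follows from 5) that for $\epsilon$ small enough and $n \geq 2$,
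\begin{equation}\label{coherent}
\|\nu^\beta_{n+1}(p) - \nu^\beta_n(M_n(\beta)p)\|_{\F_n} \leq 2^{1-n} \qquad \forall \beta \in K_{n-1}, \ p \in \Delta(V_{n+1}) \ .
\end{equation}

By \eqref{kacnorm} the sequence $(f_n)$ converges in $\mathcal B$ to a function $f$ with $\|f - f_n\|_{\mathcal B} \leq 2\eta_n$ for all $n$.

\begin{lemma}\label{invariant} For every $\beta$, all $\beta$-Gibbs measures of $H = \sum_x f\circ T^x$ are shift invariant.
\end{lemma}

\begin{proof} Let $\mu \in \mathcal G_\beta$. Given all other spins, a spin takes each of its values with probability at least $c = (1+e^{|\beta|\var f})^{-1}$. Let $Z$ be a cylinder set on $[-r,r]$ and let $Z'$ be its translate one step to the right. Write $R = R_n$ and $N = N_n$. For $\sigma \in Z$ let $a \leq -r-R$ be the largest integer such that $\sigma = 1$ on $[a,a+R-1]$, and let $b \geq r+R$ be the smallest integer such that $\sigma = 1$ on $[b-R+1,b]$. Let $Z_n$ be the set of $\sigma \in Z$ for which $a$ and $b$ exist, lie in $]-N,N[$, and $\sigma_{b+1} = 1$. The probability that $a$ or $b$ is not found in $]-N,N[$ is at most $2(1-c^R)^{N/R - r-2}$, which tends to zero. The event that $\sigma \in Z$ with given values of $a$ and $b$ depends only on the spins in $[a,b]$. Hence $\mu(Z_n) \geq c\mu(Z)/2$ for large $n$.

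For $\sigma \in Z_n$ define $\tilde\sigma \in Z'$ by moving the word $\sigma|_{[a,b]}$ one step to the right and putting $\tilde\sigma_a = 1$. The spins outside $[a,b+1]$ are not changed. The map $\sigma \mapsto \tilde\sigma$ is injective, since $a$ and $b$ can be read off from $\tilde\sigma$. We claim that
\begin{equation}\label{cost}
|H(\tilde\sigma) - H(\sigma)| \leq 36 \ .
\end{equation}
Write $f = f_n + F_n^{[L_n]} + (f - f_{n+1})$. The word which is moved begins and ends with $R$ plus signs. Hence the words of length $R$ at the positions that meet $[a,b+1]$ are the same in $\sigma$ and $\tilde\sigma$, counted with multiplicity. So the translates of $f_n$ contribute zero in total. For the same reason a translate of $F_n^{[L_n]}$ is unchanged when its window contains $[-N-R,N+R]$, and it is clearly unchanged when the window misses $[-N,N]$. There are at most $10N$ other translates, and by \eqref{kacnorm} each changes by at most $3N/L_n \leq 3/N$. Finally, at most $3N$ spins are changed, so $f - f_{n+1}$ contributes at most $3N \cdot 2\eta_{n+1} \leq 6$. This proves \eqref{cost}.

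By \eqref{gibbs} it follows that $\mu(Z') \geq e^{-36|\beta|}c\mu(Z)/2$ for every cylinder set $Z$. Thus $\mu$ is dominated by a multiple of its translate, which is also a Gibbs measure. When $\mu$ is extremal, so is the translate, and the two must be equal. The Krein--Milman theorem completes the proof.
\end{proof}

By Lemma \ref{DLR} and Lemma \ref{invariant}, $\mathcal G_\beta = \Max(f,\beta)$ for all $\beta$. We apply Lemma \ref{recognize} with $O = \R\setminus\{0\}$, $O_1 = \emptyset$, $O_n = K_{n-1}$ and $\epsilon_n = 2^{1-n}$. Condition i) is \eqref{coherent}, and ii) is 4). If $\beta \in K_n$ and $\mu \in \Max(f,\beta)$, then
$$
\df(f_{n+1},\beta,\mu) \leq 2n\sup|f - f_{n+1}| \leq 4n\eta_{n+1} \leq \kappa_n \ ,
$$
so iii) follows from \eqref{stable}. Finally, 3) gives $\df(f,\beta,\nu^\beta_n(p)) \leq 2^{-n} + 4|\beta|\eta_n$ when $\beta \in K_n$. Since the defect is lower semi-continuous on $\M$, this implies iv). Hence the KMS bundle of $\alpha^f$ is isomorphic to $(S,\pi)$. A KMS state is determined by its Gibbs measure, so by Lemma \ref{invariant} it is translation invariant. This proves Theorem \ref{B}. \qed

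\section{Proof of Corollary \ref{C} and Corollary \ref{D}}

Fix a metric on a KMS bundle. Since the bundle is proper, the diameter of the fibre over $\beta$ is an upper semi-continuous function of $\beta$, and the set where it is positive is an $F_\sigma$ set. Together with the implications a) $\Rightarrow$ b) of the two theorems this shows that the conditions in Corollary \ref{C} are necessary.

Conversely, let $X = \bigcup_n X_n$ with $X_n$ closed, and set $\psi = \sup_n 2^{-n}1_{X_n}$. This function is upper semi-continuous and positive exactly on $X$. Realize the given simplex as a compact convex subset $\Delta$ of $\ell^2$ which contains $0$. Then
$$
S = \left\{ (\beta,x) \in \R \times \Delta : \ x \in \psi(\beta)\Delta \right\}
$$
is closed in $\R \times \Delta$. With the projection to $\R$ it is a proper simplex bundle whose fibre is a copy of $\Delta$ over $X$ and a point elsewhere. Corollary \ref{C} follows by applying Theorem \ref{A} when $0 \notin \overline X$ and Theorem \ref{B} when $0 \notin X$.

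For Corollary \ref{D} take $f$ as in c) of Theorem \ref{B} and set $\phi = -f$. By Lemma \ref{DLR} the equilibrium states of $\beta\phi$ are the $\beta$-Gibbs measures, and these have full support by \eqref{gibbs}. \qed

\end{document}
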